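# An elementary proof of the optimal bounds for periodic mixtures of ferromagnetic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides characterized the surface tensions obtained by periodically mixing two ferromagnetic bond strengths on the square lattice in a given proportion. We give a short, self-contained proof of his theorem. The optimal mixtures are built directly on the lattice and checked with the triangle inequality. No Γ-convergence or continuum homogenization theorem is used.

## 1. The theorem

Fix $0<\alpha<\beta$ and put $a(t)=\alpha+(\beta-\alpha)t$. Throughout, $|x|=|x_1|+|x_2|$, distances in the plane are measured in this norm, and $\lfloor x\rfloor$ is taken coordinatewise.

A *mixture* $w$ gives each edge of $\mathbb Z^2$ the weight $\alpha$ or $\beta$, and is invariant under $T\mathbb Z^2$ for some integer $T\ge1$. Let $\theta_i(w)$ be the proportion of $\beta$-edges among the edges parallel to $e_i$. The *volume fraction* is $\theta(w)=\frac12(\theta_1(w)+\theta_2(w))$.

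The cost $w(\pi)$ of a lattice path $\pi$ is the sum of its weights. Let $d_w(x,y)$ be the least cost of a path from $x$ to $y$, and set
$$
\mu_w(x)=\lim_{R\to\infty}\frac{d_w(0,\lfloor Rx\rfloor)}{R},\qquad x\in\mathbb R^2 .
$$
Section 3 recalls why this limit exists. For $\theta\in[0,1]$, let $\mathbf H(\theta)$ be the set of pointwise limits of sequences $\mu_{w_k}$, where the $w_k$ are mixtures with $\theta(w_k)\to\theta$.

**Theorem (Braides [2]).** *The elements of $\mathbf H(\theta)$ are exactly the norms $\psi$ on $\mathbb R^2$ such that*
$$
\alpha|x|\le\psi(x)\le c_1|x_1|+c_2|x_2|\qquad\text{for all }x, \tag{1}
$$
*for some $c_1,c_2\le\beta$ with $c_1+c_2=2(\theta\beta+(1-\theta)\alpha)$.*

In [2] the weights are the bonds of a spin system. The surface tension $\varphi(\nu)$ is defined there as the limit of $1/R$ times the least cost of a chain of dual edges with displacement $R\nu^\perp+o(R)$. Give each dual edge the weight of the bond it crosses, and identify the dual lattice with $\mathbb Z^2$. This gives a mixture $w$ with the same volume fraction, and $\varphi(\nu)=\mu_w(\nu^\perp)$. Indeed, a chain of touching edges contains a path between its ends, and by (2) below the freedom in the endpoints changes the cost by $o(R)$. The quarter turn only exchanges $c_1$ and $c_2$ in (1). So the statement above is the full main theorem of [2].

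## 2. Previous work and what is new

The theorem appeared in [2] and was published by Braides and Kreutz [4]. They extended it to interfaces in all dimensions and to finite-range interactions in [5]. The substantial part is to attain every norm satisfying (1). The proof in [2] proceeds as follows.

1. It realizes the norms $c_1|x_1|+c_2|x_2|$, using bounds by projection and by averaging.
2. It reduces to rational polygonal norms satisfying strict inequalities.
3. It obtains these by homogenizing continuum perimeter energies that are cheap on a family of lines, adapting [1, 3].
4. It approximates the lines by strips.
5. It fills the strips and their complement with the microstructures of step 1, takes a discrete-to-continuum Γ-limit, and diagonalizes.

The proof in [5] also passes through continuum energies and Γ-convergence. I know of no earlier proof that avoids them.

**What is new** here is the proof. It replaces these five steps by one lattice construction, based on the following observation. There is a layered medium, with any prescribed volume fraction, in which *every monotone path is a shortest path*. Such a path remains shortest if some of its own weights are lowered. We can therefore lay a road one edge wide in any direction, and tune its cost to $\psi$, without any detour becoming profitable. The roads occupy a vanishing proportion of the edges. Non-polygonal norms, equality in (1), and the cases $\theta=0,1$ need no separate treatment. The only outside result used is Fekete's subadditive lemma, to show that $\mu_w$ is well defined.

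Several ingredients are borrowed.

- Prescribing a norm by fast roads is an old idea; see Hedlund [8], Häggström and Meester [7], and [2, 3].
- Lattice roads that are interrupted to keep them apart are used by Cai et al. [6] and by Pach and Tardos [9] to approximate Euclidean distance. In [9] the weight off the roads is constant. Here a constant background $\beta$ would give only the case $\theta=1$.
- Our background is the layered geometry that attains the upper bound in [2], with its layers spread evenly by the classical mechanical (Sturmian) sequences.

## 3. Preliminaries and necessity of the bounds

Let $w$ be a mixture of period $T$. Then
$$
\alpha|y-x|\le d_w(x,y)\le\beta|y-x|,\qquad d_w(x,y)=d_w(0,y-x)+O(\beta T). \tag{2}
$$
The first estimate is clear. The second follows by translating $x$ into $[0,T)^2$ by a period.

So $f(x)=d_w(0,\lfloor x\rfloor)$ is subadditive, even and $\beta$-Lipschitz, each up to a bounded additive error. By Fekete's lemma, $\mu_w(x)=\lim_R f(Rx)/R$ exists. It is a norm with $\alpha|x|\le\mu_w(x)\le\beta|x|$. Every norm bounded by $\beta|\cdot|$ is $\beta$-Lipschitz, so pointwise and locally uniform convergence of such norms agree.

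Repeating a path periodically gives
$$
T\mu_w(v)\le d_w(z,z+Tv)\qquad(z,v\in\mathbb Z^2). \tag{3}
$$

**Proof of necessity.** Take $v=e_i$ in (3), and bound the right side by the cost of the straight path. Averaging over the $T$ parallel straight paths in a period gives $\mu_w(e_i)\le a(\theta_i(w))$. Hence
$$
\alpha|x|\le\mu_w(x)\le a(\theta_1(w))\,|x_1|+a(\theta_2(w))\,|x_2| .
$$
Suppose $\mu_{w_k}\to\psi$ and $\theta(w_k)\to\theta$. Pass to a subsequence along which $a(\theta_i(w_k))\to c_i$ for $i=1,2$. Then $\psi$ is a norm satisfying (1), with $c_i\le\beta$ and $c_1+c_2=2a(\theta)$. ∎

## 4. One road in a layered medium

For $t\in[0,1]$ and $k\in\mathbb Z$, let
$$
s_t(k)=\lfloor (k+1)t\rfloor-\lfloor kt\rfloor\in\{0,1\}.
$$
By telescoping, any $n$ consecutive terms have sum within $1$ of $nt$.

Given $t_1,t_2\in[0,1]$, define the *background* weights $b$ and a norm $g$ by
$$
b(x,x+e_i)=a\bigl(s_{t_i}(x_i)\bigr)\in\{\alpha,\beta\},\qquad g(x)=a(t_1)|x_1|+a(t_2)|x_2| .
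$$
Thus the cost of moving the $i$-th coordinate between $k$ and $k+1$ depends only on $i$ and $k$.

Call a path *monotone* if each coordinate is monotone along it. Every path from $x$ to $y$ must move its $i$-th coordinate across each unit interval between $x_i$ and $y_i$. A monotone path makes each of these moves once and makes no others. Therefore
$$
\text{monotone paths are shortest for }b,\qquad\text{and}\qquad |d_b(x,y)-g(y-x)|\le2\beta. \tag{4}
$$

**Lemma.** *Let $\psi$ be a norm with $\alpha|\cdot|\le\psi\le g$, let $S=[p,q]$ be a segment in $\mathbb R^2$, and put $C=15\beta$. There is a monotone path $P$ from $\lfloor p\rfloor$ to $\lfloor q\rfloor$, with vertices within distance $2$ of $S$, and there are weights $b_S$, obtained from $b$ by lowering some edges of $P$ from $\beta$ to $\alpha$, such that:*

*(a) $b_S(P)\le\psi(q-p)+C$;*

*(b) $b_S(\pi)\ge\psi(y-x)-C$ for all $x,y\in\mathbb Z^2$ and every path $\pi$ from $x$ to $y$.*

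We call $P$, with its new weights, the *road* along $S$.

**Proof.** *The road.* Let $P$ follow $\lfloor z\rfloor$ as $z$ moves from $p$ to $q$. When both coordinates jump at once, take the two steps one after the other. This path is monotone. Each of its vertices is a corner of a closed unit square meeting $S$, so lies within distance $2$ of $S$.

Since $\alpha|\cdot|\le\psi\le g$, there is $\lambda\in[0,1]$ such that the norm
$$
h=\lambda g+(1-\lambda)\alpha|\cdot|
$$
agrees with $\psi$ at $q-p$, and hence on the line $\mathbb R(q-p)$. Number the $\beta$-edges of $P$ in order, and give the $k$-th one the new weight $a(s_\lambda(k))$. This defines $b_S$.

*Its cost.* Let $Q$ be the subpath of $P$ between two vertices $x$ and $y$. If $Q$ had $n$ edges of weight $\beta$, the number it retains is within $1$ of $\lambda n$. So $b_S(Q)$ is within $\beta$ of $\lambda b(Q)+(1-\lambda)\alpha|y-x|$. By (4), it is within $3\beta$ of $h(y-x)$.

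The vector $y-x$ is within distance $4$ of the line $\mathbb R(q-p)$, where $h=\psi$, and both norms are $\beta$-Lipschitz. Thus $|h(y-x)-\psi(y-x)|\le8\beta$, and
$$
|b_S(Q)-\psi(y-x)|\le11\beta. \tag{5}
$$
Taking $Q=P$ gives (a), since its endpoints are within distance $2$ of $p$ and $q$.

*Detours do not help.* Suppose a path $\sigma$ joins two vertices of $P$ and uses no edge of $P$. Let $Q$ be the subpath of $P$ with the same ends. Since $Q$ is monotone,
$$
b_S(\sigma)=b(\sigma)\ge b(Q)\ge b_S(Q).
$$
Replacing each such detour shows that any path between two vertices of $P$ costs at least as much as the subpath of $P$ between them.

Now let $\pi$ be any path from $x$ to $y$. If it uses no edge of $P$, it costs at least $\psi(y-x)-2\beta$, by (4) and $g\ge\psi$. Otherwise, split it at its first and last visits to $P$. The two outer parts use no edge of $P$, so each costs at least $\psi$ of its displacement minus $2\beta$. By (5), the middle part costs at least $\psi$ of its displacement minus $11\beta$. The triangle inequality for $\psi$ gives (b). ∎

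## 5. Every norm within the bounds is attained

Let $\psi,c_1,c_2$ be as in the theorem. Evaluating (1) at $e_i$ gives $c_i\ge\alpha$. So $c_i=a(\tau_i)$ with $\tau_i\in[0,1]$ and $\tau_1+\tau_2=2\theta$. Fix $\varepsilon\in(0,1)$.

**The layout.** Choose a finite set $V\subset\mathbb Z^2\setminus\{0\}$, containing $e_1$ and $e_2$, such that every $x$ with $|x|=1$ is within $\varepsilon$ of $v/|v|$ for some $v\in V$. Draw all the lines $z+\mathbb Rv$ with $z\in\mathbb Z^2$ and $v\in V$.

Their union consists of the integer translates of the finitely many segments $[0,v]$, so only finitely many lines meet any bounded set. The crossing points, which include all of $\mathbb Z^2$, cut the lines into closed segments that meet only at endpoints. Shrink each of these segments about its midpoint by the factor $1-\varepsilon$, and call the resulting family $\mathcal S$.

The family $\mathcal S$ is $\mathbb Z^2$-periodic. Its members are compact and pairwise disjoint, and there are finitely many up to integer translation. Hence there is $\delta>0$ such that any two are at distance at least $\delta$.

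**The mixture.** Let $T$ be an integer so large that $K=\lfloor\delta T\rfloor-5\ge1$. The constants in $O(\cdot)$ below do not depend on $T$.

Take the background $b$ with $t_i=\lceil T\tau_i\rceil/T$. It has period $T$ and $\theta_i(b)=t_i$. Also $\psi\le g$, because $t_i\ge\tau_i$.

Lay a road along each dilated segment $TS$, $S\in\mathcal S$. To do so, apply the Lemma to one segment in each translation class, and translate the results by $T\mathbb Z^2$. Distinct roads are at distance at least $\delta T-4>K$. In particular they are disjoint, so this defines a mixture $w$ of period $T$.

**Volume fraction.** Up to periodicity there is a fixed number of roads, each with $O(T)$ edges. A period contains $2T^2$ edges. Therefore
$$
\theta(w)=\theta+O(1/T). \tag{6}
$$

**Lower bound.** Let $\pi$ be a path from $x$ to $y$ with $n$ edges. Cut it into at most $n/K+1$ pieces of at most $K$ edges each. Each piece meets at most one road, so part (b) of the Lemma applies to it. Summing, and using $\alpha n\le w(\pi)$, we get
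$$
\psi(y-x)\le w(\pi)+C\Bigl(\frac nK+1\Bigr)\le\Bigl(1+\frac{C}{\alpha K}\Bigr)w(\pi)+C .
$$
By the definition of $\mu_w$, it follows that $\psi\le(1+\frac C{\alpha K})\mu_w$. Hence
$$
\mu_w(x)\ge\psi(x)-O(1/T)\qquad\text{uniformly for }|x|=1. \tag{7}
$$

**Upper bound.** Let $v\in V$. The segment $[0,v]$ contains a fixed number $m$ of members of $\mathcal S$, and they cover the fraction $1-\varepsilon$ of its length. Travel from $0$ to $Tv$ along the corresponding $m$ roads, bridging the gaps by monotone paths.

By part (a) of the Lemma, the roads cost at most $T\psi(v)+mC$ in total. The bridges have at most $\varepsilon T|v|+4m$ edges in total. So (3) gives
$$
\mu_w(v)\le\psi(v)+\beta\varepsilon|v|+O(1/T).
$$
Both $\mu_w$ and $\psi$ are $\beta$-Lipschitz, so by the choice of $V$,
$$
\mu_w(x)\le\psi(x)+3\beta\varepsilon+O(1/T)\qquad\text{uniformly for }|x|=1. \tag{8}
$$

**Conclusion.** By (6)–(8), for $T$ large enough the mixture $w$ satisfies
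$$
|\theta(w)-\theta|\le\varepsilon,\qquad |\mu_w(x)-\psi(x)|\le4\beta\varepsilon|x|\quad\text{for all }x\in\mathbb R^2 .
$$
Since $\varepsilon$ was arbitrary, $\psi\in\mathbf H(\theta)$. This completes the proof of the theorem. ∎

**Remark (paths in higher dimensions).** Sections 3–5 do not use planarity. For path metrics on $\mathbb Z^d$, $d\ge2$, they show that the limits with volume fraction $\theta$ are exactly the norms satisfying
$$
\alpha\sum_i|x_i|\le\psi(x)\le\sum_i c_i|x_i|\quad\text{for some }c_i\le\beta\text{ with }\sum_i c_i=d\,a(\theta).
$$
Only constants change. The error in (4) becomes $d\beta$, roads stay within distance $d$ of their segments, and a period has $dT^d$ edges. One takes $C=(7d+1)\beta$ and $K=\lfloor\delta T\rfloor-2d-1$. This is the extension to length energies suggested at the end of [2]. For $d\ge3$ it is different from the interface problem solved in [5], which we do not reprove.
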